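\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\mult}{mult}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Exceptional Tannaka groups and the Hessians of one-forms}
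\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14K12 (primary), 14J70, 18M25 (secondary).}
\keywords{Abelian varieties, Gauss maps, Tannaka groups, double-sixes, Fano surfaces.}

\begin{abstract}
Kr\"amer, Lehn and Maculan proved that Fano surfaces of cubic threefolds account for all exceptional Tannaka groups of smooth subvarieties of abelian varieties with ample normal bundle and less than half the ambient dimension. We give a short proof, which only requires nondegeneracy instead of ampleness. The inverse Hessians of a general one-form at its zeros depend linearly on the weights of the Tannaka group. This excludes $E_7$ by a sign. For $E_6$, one trace computation gives the dimension and the Cayley--Salmon equation gives the cubic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Convolution of perverse sheaves attaches a reductive group to each subvariety of an abelian variety \cite{KW}. Applications to monodromy and to the Shafarevich conjecture \cite{LS, JKLM, KM} require knowing when this group is exceptional. Kr\"amer \cite{Kra16} found that the Fano surface of a smooth cubic threefold has group $E_6$, and Kr\"amer, Lehn and Maculan \cite{KLM} proved a converse. Their argument involves Tannaka categories of Hodge modules, estimates for Hodge numbers, a computer search and the classification of nonnormal cubics. In this paper we replace all of these by linear algebra at the zeros of a one-form and a little projective geometry.

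\subsection{The setting}
Fix an abelian variety $A$ of dimension $g$ over an algebraically closed field of characteristic zero, and a smooth irreducible subvariety $X\subset A$ of dimension $d$. The constant sheaf on $X$, placed in degree $-d$, is a perverse sheaf $\delta_X$ on $A$. Under convolution it generates a neutral Tannaka category. A fiber functor $\omega$ on this category yields a reductive group
\[ G_X \;\subset\; \GL(V), \qquad V \;=\; \omega(\delta_X), \]
and we write $G_X^\ast$ for the derived group of the identity component $G_X^\circ$. A formula such as $G_X^\ast\simeq E_6$ refers to the Dynkin type.

One calls $X$ \emph{nondivisible} if no nonzero translation preserves it, and \emph{nondegenerate} if its image in every quotient $A/B$ by an abelian subvariety has dimension $\min\{d,\dim A/B\}$. An ample normal bundle implies nondegeneracy, see section~\ref{sec:zeros}.

\subsection{The exceptional groups}
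We prove the following two statements (see sections~\ref{sec:end} and~\ref{sec:E7}):

\begin{theoremintro}\label{thm:E6}
For a smooth irreducible nondegenerate subvariety $X\subset A$ of dimension $d<g/2$, the two conditions below are equivalent:
\begin{enumerate}
\item $X$ is nondivisible and $G_X^\ast\simeq E_6$.
\item There is a smooth cubic threefold whose Fano surface of lines is isomorphic to $X$, and $\Alb(X)\to A$ is an isogeny.
\end{enumerate}
\end{theoremintro}

\begin{theoremintro}\label{thm:E7}
No smooth irreducible nondegenerate subvariety $X\subset A$ of dimension $d<g/2$ has $G_X^\ast\simeq E_7$.
\end{theoremintro}

For ample normal bundle these are \cite[th.~A and~E]{KLM}. Under the weaker hypothesis of nondegeneracy, theorem~\ref{thm:E6} was known for surfaces \cite[th.~B]{KLM}. That result also contains a numerical criterion for a surface to be a Fano surface. We do not need the criterion, but we recover it in appendix~\ref{sec:appendix}. The results of \cite{KLM} on Hodge cocharacters, and the bounds they give for $d\ge g/2$, are not treated here.

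\subsection{Hessians in place of Hodge modules}
A general one-form $\xi$ on $A$ has finitely many zeros on $X$. By Kr\"amer's work on characteristic cycles \cite{Kra22}, they correspond to the weights of $V$. Our starting point is to differentiate this correspondence with respect to $\xi$. The derivative of a zero $x$ is a symmetric tensor $Q_x$ of rank $d$, minus the inverse of the Hessian, and every linear relation among the weights holds among the $Q_x$. Since projective space has no holomorphic two-forms, there is also a quadratic relation
\[ \sum_x \Alt^2 Q_x \;=\; 0. \]
For $E_6$ the trace of this relation reads $12d(d-2)=0$. So $X$ is a surface, and its tangent planes at the zeros of $\xi$ turn out to give $27$ lines in a hyperplane of $\bbP^4$. From nine of these lines we write down a cubic equation, and adjunction identifies $X$ with the Fano surface. For $E_7$ the linear relations suffice: they would force two weights of $V$ to be orthogonal, and no two are.

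\subsection{Relation to earlier work}
Apart from base change, the Tannakian results that we use are those of \cite[sect.~1]{Kra22} and, for the implication (2)~$\Rightarrow$~(1), the example in \cite{Kra16}. Both are also inputs to \cite{KLM}. No result of \cite{KLM} is used.

Several ideas are borrowed. As in \cite{KLM}, we recover the cubic as the union of the projectivized tangent planes, following the tangent bundle theorem of Clemens and Griffiths \cite{CG}. The description of canonical divisors by three coplanar lines also goes back to \cite{CG}; in \cite{KLM} it serves to compute the degree of the Gauss map once the cubic has been found. The Cayley--Salmon equation is classical, and the tensor $Q$ in section~\ref{sec:dimension} plays the role of the Schur quadric of a double-six \cite[ch.~9]{Dol}. Traces of holomorphic forms are used as in \cite{Mum, Gri}. For other characterizations of Fano surfaces see \cite{CMPS}, and for $E_6$ as a monodromy group see \cite{KLiM}.

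\subsection*{Conventions}
The Lefschetz principle and the invariance of Tannaka groups under extension of the base field \cite[cor.~4.4]{JKLM} allow us to work over $\bbC$. We put $\fa=\Lie A$, view $T_x:=T_xX$ as a subspace of $\fa$, and identify $\fa^\vee$ with the space of one-forms on $A$. Projective spaces parametrize lines. \emph{Very general} means outside countably many proper closed subsets. Since $G_X^\ast$ is trivial for a point, \emph{we assume throughout that $X$ is smooth, irreducible and nondegenerate with $0<2d<g$}.

\section{Zeros of one-forms}

This section collects what we need about the zeros of a one-form, their Hessians and their weights. Nothing in it is specific to exceptional groups.

\subsection{Transversal zeros}\label{sec:zeros}
For $\xi\in\fa^\vee$ put
\[ Z(\xi)\;=\;\{x\in X \mid \xi(T_x)=0\}. \]
These are the fibers of the projection $\gamma\colon\Lambda\to\fa^\vee$, where $\Lambda\subset X\times\fa^\vee$ is the conormal bundle. Let $U\subset \fa^\vee$ be the largest open subset over which $\gamma$ is finite \'etale. It is dense and consists of the forms all of whose zeros are simple. As $\Lambda$ is irreducible of dimension $g$, the zeros of a very general form avoid any given countable union of proper closed subsets of $X$.

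For a subvariety with ample normal bundle, $Z(\xi)$ is finite for all $\xi\ne0$ \cite[prop.~6.3.10]{Laz}. Such a subvariety is nondegenerate: if its image in $A/B$ were too small, a nonzero form conormal to the image at a smooth point would vanish along a fiber of positive dimension. In the nondegenerate case a weaker finiteness remains:

\begin{lemma}\label{lem:curves}
There is a countable union $\Sigma\subset X$ of proper closed subsets which contains every curve in $Z(\xi)$, for every $\xi\neq0$.
\end{lemma}

\begin{proof}
For each of the countably many abelian subvarieties $B\subset A$, the map $T_x\to\Lie(A/B)$ is injective or surjective for $x$ outside a proper closed subset. Let $\Sigma$ be the union of these subsets. Given an irreducible curve $C\subset Z(\xi)$, let $B$ be generated by $C-C$. Then $\Lie B$ is spanned by tangent lines to $C$, so $\xi$ kills it. At the points of $C$ the above map is therefore neither injective nor surjective.
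\end{proof}

\begin{lemma}\label{lem:M}
The variety
\[ M\;=\;\{(x,y,\xi)\in X\times X\times U \mid x,y\in Z(\xi),\ T_x\cap T_y=0\} \]
is irreducible and dominates both $U$ and $X\times X$.
\end{lemma}

\begin{proof}
Let $r\le 2d$ be the maximal dimension of $T_x+T_y$. Over the open subset of $X\times X$ where it is attained, the triples with $\xi(T_x+T_y)=0$ form a vector bundle $M'$ of rank $g-r>0$. So $M'$ is irreducible of dimension $g+2d-r\ge g$. A triple with $x,y\notin\Sigma$ and $\xi\ne0$ is isolated in its fiber over $\fa^\vee$. Hence $r=2d$ and $M'$ dominates $\fa^\vee$, and $M$ is a dense open subset of $M'$.
\end{proof}

\subsection{Hessians}
Let $\xi\in U$. Each $x\in Z(\xi)$ moves holomorphically with $\xi$, and we denote its derivative by
\[ Q_x\colon\quad \fa^\vee\;\longrightarrow\;\fa. \]

\begin{lemma}\label{lem:hessian}
For $\xi\in U$ and $x,y\in Z(\xi)$ the following hold:
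\begin{enumerate}
\item $Q_x$ is symmetric with image $T_x$.
\item If $T_x\cap T_y=0$, then $Q_x\pm Q_y$ has image $T_x\oplus T_y$.
\item $\sum_{z\in Z(\xi)}\Alt^pQ_z=0$ for all $p\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $x$ write $\xi|_X=df$, and let $h\colon T_x\to T_x^\vee$ be the Hessian of $f$. It is invertible because the zero is simple. Differentiating the equation $(\xi+t\eta)|_X=0$ at $t=0$ gives $Q_x(\eta)=-h^{-1}(\eta|_{T_x})$. This proves (1). It also proves (2), since in that case $\fa^\vee\to T_x^\vee\oplus T_y^\vee$ is surjective.

For (3), pull back a $p$-form $\beta\in\Alt^p\fa^\vee$ from $A$ to the projectivized conormal bundle $\bbP(\Lambda)$. The map $\bbP(\Lambda)\to\bbP(\fa^\vee)$ is a generically finite morphism of smooth projective varieties. The trace of a holomorphic form under such a morphism is holomorphic \cite{Gri}, so here it is zero. Pulled back to $U$, the value of this trace at $\xi$ is $\sum_z\beta\circ\Alt^pQ_z$.
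\end{proof}

\subsection{Weights}
The link with representation theory is the following special case of \cite[th.~1.7, cor.~1.8 with its proof, and cor.~1.10]{Kra22}.

\begin{theorem}[Kr\"amer]\label{thm:kraemer}
Let $X$ be nondivisible and $\xi$ very general, and let $\Gamma\subset A(\bbC)$ be the subgroup generated by $Z(\xi)$. Then $V$ is an irreducible minuscule representation of $G_X^\circ$. There are a maximal torus $T\subset G_X^\circ$, a bijection $x\mapsto\chi_x$ from $Z(\xi)$ to the weights of $T$ in $V$, and a homomorphism from the character group of $T$ to $\Gamma/\mathrm{torsion}$ that sends each $\chi_x$ to the class of $x$. Under this bijection the monodromy of $\gamma$ acts through the Weyl group.
\end{theorem}

Let $\Pi$ be the set of weights of $G_X^\ast$ in $V$, and fix a scalar product on its span that is invariant under the Weyl group.

\begin{proposition}\label{prop:weights}
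If $X$ is nondivisible, there are bijections $Z(\xi)\to\Pi$, $x\mapsto\mu_x$, one for each $\xi\in U$, with the following properties:
\begin{enumerate}
\item If $\sum n_x\mu_x=0$ for integers $n_x$, then $\sum n_xQ_x=0$.
\item The number $\langle x,y\rangle:=\langle\mu_x,\mu_y\rangle$ is a locally constant function of $(x,y,\xi)$.
\end{enumerate}
In particular $\langle x,y\rangle$ does not depend on the form $\xi\in U$ vanishing at $x$ and $y$, and it is constant on $M$.
\end{proposition}

\begin{proof}
First take $\xi$ very general, and let $\mu_x$ be the restriction of $\chi_x$ to $T\cap G_X^\ast$. The torus $T$ is generated by $T\cap G_X^\ast$ and the center of $G_X^\circ$, which acts by scalars. So $x\mapsto\mu_x$ is a bijection, and a relation $\sum n_x\mu_x=0$ with $\sum n_x=0$ also holds for the $\chi_x$. Then $\sum n_xx$ is a torsion point of $A$. There are only countably many integral relations that the zeros could satisfy, and each is a closed condition on the Galois closure of $\gamma$. Hence those that hold at our very general form hold identically, and differentiation gives $\sum n_xQ_x=0$. The condition $\sum n_x=0$ may be dropped, because $\sum\mu_x=0$ by semisimplicity and $\sum Q_x=0$ by lemma~\ref{lem:hessian}.

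For the other forms in $U$, transport the bijection along a path. Then (1) persists by analytic continuation, and (2) holds since the monodromy preserves scalar products. Finally, the forms in $U$ vanishing at two given points form a Zariski open subset of a vector space. This set is connected, and so is $M$.
\end{proof}

\section{The dimension of subvarieties with group \texorpdfstring{$E_6$}{E6}}\label{sec:dimension}

In this section and the next, $X$ is nondivisible with $G_X^\ast\simeq E_6$. Our first goal is to show that $d=2$ and $g=5$.

\subsection{Triangles and double-sixes}
The set $\Pi$ consists of $27$ weights, which have the combinatorics of the lines on a smooth cubic surface \cite[sect.~9.1]{Dol}. If the roots have square $2$, two distinct weights have product $-2/3$ or $1/3$. We call them \emph{incident} or \emph{skew} accordingly. A \emph{triangle} is a set of three pairwise incident weights, or equivalently of three weights with sum zero. We use two standard facts:
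\begin{itemize}
\item Two incident weights lie in a unique triangle, and each weight lies in five. A weight outside a triangle is incident to exactly one of its members.
\item Any two skew weights occur as $a_1,b_1$ in a Schl\"afli labelling of $\Pi$ by symbols $a_i$, $b_i$, $c_{ij}=c_{ji}$ with $i\ne j$ in $\{1,\dots,6\}$. Here $\alpha=a_i-b_i$ is independent of $i$, and we have $a_1+\dots+a_6=3\alpha$ and $a_i+b_j+c_{ij}=0$.
\end{itemize}
We apply the same words and labels to the zeros of a form in $U$. For a triangle $\{x,y,z\}$ the tensor $Q_x+Q_y=-Q_z$ has rank $d$, so lemma~\ref{lem:hessian} gives
\begin{equation}\label{eq:triangle}
T_x\cap T_y\;\ne\;0 \qquad\text{and}\qquad T_z\;\subset\;T_x+T_y.
\end{equation}

From now on fix a very general $\xi$. By lemma~\ref{lem:M} it has two zeros whose tangent spaces meet trivially. They are skew by \eqref{eq:triangle}, so we may label them $a_1,b_1$. With $Q=Q_{a_1}-Q_{b_1}$, proposition~\ref{prop:weights} gives
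\begin{equation}\label{eq:relations}
Q_{a_i}-Q_{b_i}=Q,\qquad \sum_{i}Q_{a_i}=3Q,\qquad Q_{c_{ij}}=Q-Q_{a_i}-Q_{a_j}.
\end{equation}
Put $W=T_{a_1}\oplus T_{b_1}$. A symmetric tensor with image in $W$ may be viewed as a map $W^\vee\to W$. In this way $Q$ becomes an isomorphism by lemma~\ref{lem:hessian}(2), and $Q^{-1}$ is a nondegenerate symmetric bilinear form on $W$. The next lemma only uses the first relation in \eqref{eq:relations}.

\begin{lemma}\label{lem:projectors}
For each $i$ we have an orthogonal decomposition $W=T_{a_i}\oplus T_{b_i}$, whose projectors are $p_i:=Q_{a_i}Q^{-1}$ and $1-p_i=-Q_{b_i}Q^{-1}$.
\end{lemma}

\begin{proof}
The image $W$ of $Q=Q_{a_i}-Q_{b_i}$ lies in $T_{a_i}+T_{b_i}$ and has dimension $2d$, so $W=T_{a_i}\oplus T_{b_i}$. The maps $Q_{a_i}Q^{-1}$ and $-Q_{b_i}Q^{-1}$ take values in the two summands and add up to the identity. They are self-adjoint for $Q^{-1}$ because $Q_{a_i}$ and $Q_{b_i}$ are symmetric.
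\end{proof}

The last relation in \eqref{eq:relations} now shows that $T_x\subset W$ for all $x\in Z(\xi)$.

\subsection{The trace computation}

\begin{proposition}
We have $d=2$.
\end{proposition}

\begin{proof}
Consider the endomorphisms $E_x=Q_xQ^{-1}$ of $W$. By lemma~\ref{lem:hessian}(3) we have $\sum_x\Alt^2E_x=0$, and taking traces gives
\begin{equation}\label{eq:trace}
\sum_{x\in Z(\xi)}\bigl((\tr E_x)^2-\tr(E_x^2)\bigr)\;=\;0.
\end{equation}
Up to sign, $E_{a_i}$ and $E_{b_i}$ are projectors of rank $d$, so each of these twelve terms contributes $d^2-d$. Since $\dim W=2d$, the endomorphism $E_{c_{ij}}=1-p_i-p_j$ has trace zero and its square has trace $2\tr(p_ip_j)$. As $\sum p_i=3$, these fifteen terms together contribute
\[ -\sum_{i\ne j}\tr(p_ip_j)\;=\;\sum_i\tr(p_i)-\tr\Bigl(\bigl(\textstyle\sum_ip_i\bigr)^2\Bigr)\;=\;6d-18d. \]
Thus \eqref{eq:trace} says $12(d^2-d)-12d=0$.
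\end{proof}

\subsection{The ambient dimension}
For linearly independent forms $\xi,\eta$ we view $\xi\wedge\eta$ as a section of the canonical bundle $\omega_X$ of our surface. Its zero set is the union of the sets $Z(\zeta)$, where $\zeta$ runs through the pencil spanned by $\xi$ and $\eta$.

\begin{proposition}
We have $g=5$, and hence $W=\ker\xi$.
\end{proposition}

\begin{proof}
By assumption $g\ge5$. If $g>5$, some form $\eta$ independent of $\xi$ kills $W$. Every member of the resulting pencil vanishes at the $27$ points of $Z(\xi)$. All but finitely many members lie in $U$ and thus have no other zeros. Now $\xi\wedge\eta$ vanishes at $a_1$, hence along an irreducible curve $C$ through $a_1$. One of the finitely many remaining members must then vanish along $C$. So $a_1\in\Sigma$, which is false for very general $\xi$.
\end{proof}

\section{From the 27 lines to the cubic threefold}

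We keep the above notation and construct a cubic whose Fano surface is $X$.

\subsection{Outline}\label{sec:outline}
Each $w\in X$ defines a line $L_w=\bbP(T_w)$ in $\bbP(\fa)=\bbP^4$. It lies in the hyperplane $H=\bbP(W)$ precisely when $w\in Z(\xi)$. By \eqref{eq:triangle} and lemma~\ref{lem:projectors},
\begin{equation}\label{eq:doublesix}
L_{a_i}\cap L_{b_j}=\varnothing\quad\Longleftrightarrow\quad i=j.
\end{equation}
Let $Y\subset\bbP^4$ be the irreducible variety swept out by all the $L_w$, and let $F\subset\Gr_2(\fa)$ be its Fano scheme of lines. The Gauss map
\[ \tau\colon\quad X\;\longrightarrow\;F,\qquad w\;\longmapsto\;L_w \]
pulls back the Pl\"ucker line bundle $\cO_F(1)$ to $\omega_X$. We prove three statements:

\begin{proposition}\label{prop:gauss}
The map $\tau$ is finite and birational onto its image, and the $27$ lines $L_x$ with $x\in Z(\xi)$ are distinct.
\end{proposition}

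\begin{proposition}\label{prop:cubic}
The variety $Y$ is a cubic threefold.
\end{proposition}

\begin{proposition}\label{prop:fano}
The scheme $F$ has dimension $2$ and is smooth at the generic point of $\tau(X)$.
\end{proposition}

Theorem~\ref{thm:E6} will then follow by comparing the canonical bundles of $X$ and $F$.

\subsection{The Gauss map: Proof of proposition~\ref{prop:gauss}}\label{sec:gauss}
The twelve lines $L_{a_i},L_{b_i}$ are distinct. Indeed, \eqref{eq:doublesix} separates the $L_{a_i}$ from each other, the $L_{b_i}$ from each other, and $L_{a_i}$ from $L_{b_i}$. If $L_{a_i}=L_{b_j}$ with $i\ne j$, the orthogonal projectors $p_i$ and $1-p_j$ would agree, and we would get $Q_{c_{ij}}=0$.

The set $Z(\xi)$ is a union of general fibers of $\tau$. So $\tau$ has finite degree $e$ over its image, and the zeros of $\xi$ give $27/e$ distinct lines. This integer is at least $12$, hence $e=1$. In particular $K_X^2>0$. A curve $C$ contracted by $\tau$ would have $K_X\cdot C=0$, hence $C^2<0$ by the Hodge index theorem. By adjunction it would be rational, which is impossible in $A$.\qed

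\subsection{The Cayley--Salmon equation: Proof of proposition~\ref{prop:cubic}}
The first lemma is trivial when the normal bundle is ample.

\begin{lemma}\label{lem:finite}
A nonzero form that vanishes at a point of $Z(\xi)$ has only finitely many zeros.
\end{lemma}

\begin{proof}
By \eqref{eq:doublesix}, the Pl\"ucker vectors of the six lines $L_{a_i}$ are a basis of $\Alt^2W$. As this holds for a very general hyperplane $W$, no nonzero element of $\Alt^2\fa^\vee$ vanishes identically on $X$. Now let $C$ be one of the countably many irreducible curves in $\Sigma$. Since $\tau$ is finite, the planes $T_w$ with $w\in C$ span a space of dimension at least $3$. So the forms vanishing along $C$ lie in the span of two independent forms $\eta_1,\eta_2$. As $\xi$ is very general, $\eta_1\wedge\eta_2$ has no zero on $Z(\xi)$, and then neither has any nonzero form in this span.
\end{proof}

Let $x\in Z(\xi)$. We call a point $w\in X$ incident to $x$ if $x$ and $w$ are incident zeros of some form in $U$. By proposition~\ref{prop:weights}, the same is then true for every form in $U$ that vanishes at both. Let $D_x$ be the sum of the irreducible curves in $X$ whose general point is incident to $x$. The next proof shows in particular that this sum is finite.

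For a triangle $\{x,y,z\}\subset Z(\xi)$, the three distinct lines $L_x,L_y,L_z$ span a plane in $H$ by \eqref{eq:triangle}.

\begin{lemma}\label{lem:canonical}
If this plane is given by $\xi=\eta=0$, then
\[ \divi(\xi\wedge\eta)\;=\;D_x+D_y+D_z. \]
\end{lemma}

\begin{proof}
All members of the pencil spanned by $\xi$ and $\eta$ vanish at $x,y,z$, so each has finitely many zeros by lemma~\ref{lem:finite}. In particular $\xi\wedge\eta$ is nonzero. It vanishes at $w$ if and only if $L_w$ meets the plane, hence along $D_x$, $D_y$ and $D_z$ by \eqref{eq:triangle}.

Conversely, let $C$ be a component of $\divi(\xi\wedge\eta)$. A point $w\in C\smallsetminus Z(\xi)$ is a zero of a unique member $\zeta_w$ of the pencil. This member varies with $w$, because it has only finitely many zeros. Thus $\zeta_w\in U$ for general $w\in C$. The points $x,y,z$ also form a triangle in $Z(\zeta_w)$, so $w$ is incident to exactly one of them, and by local constancy to the same one for all general $w$. Hence $C$ occurs exactly once in $D_x+D_y+D_z$. It also occurs exactly once on the left: up to a scalar $\xi\wedge\eta=\xi\wedge\zeta_w$, where $\xi$ does not vanish at $w$ and $\zeta_w$ has a simple zero there.
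\end{proof}

All rows and columns of the array
\[
\begin{matrix}
a_1&b_2&c_{12}\\
b_3&c_{23}&a_2\\
c_{13}&a_3&b_1
\end{matrix}
\]
are triangles. Let $\eta_i$ be an equation in $H$ for the plane $P_i$ of the $i$-th row, and $\eta_j'$ one for the plane $P_j'$ of the $j$-th column. By lemma~\ref{lem:canonical} the sections $\prod_i(\xi\wedge\eta_i)$ and $\prod_j(\xi\wedge\eta_j')$ of $\omega_X^{\otimes3}$ have the same divisor, so the first is $c$ times the second for some $c\in\bbC^\times$. For $w\notin Z(\xi)$ choose a basis $u,v$ of $T_w$ with $\xi(u)=1$ and $\xi(v)=0$. Then $(\xi\wedge\eta)(u,v)=\eta(v)$ for every $\eta$. Hence the cubic form
\[ f\;=\;\eta_1\eta_2\eta_3-c\,\eta_1'\eta_2'\eta_3' \]
vanishes at the point $[v]=L_w\cap H$.

This form is not zero on $H$. Otherwise, after permuting the columns, we would have $P_i=P_i'$ for all $i$. For $i\ne j$ the two distinct lines in positions $(i,j)$ and $(j,i)$ would lie in $P_i\cap P_j$. All nine lines would then be coplanar, although $L_{a_1}$ and $L_{b_1}$ are disjoint.

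The variety $Y$ is covered by a two-dimensional family of lines and is not a plane, so it is a threefold. By Bertini's theorem
\[ S\;:=\;Y\cap H \]
is an integral surface of degree $\deg Y$. The form $f$ vanishes on $S$ away from the $27$ lines, hence on all of $S$, so $\deg S\le3$. Equality holds since $S$ is not a plane and contains three distinct coplanar lines.\qed

\subsection{The Fano scheme: Proof of proposition~\ref{prop:fano}}
We recall two standard facts \cite{AK}. The scheme $F$ is cut out in the six-dimensional Grassmannian by a section of the rank four bundle $\Sym^3\mathcal{T}^\vee$, where $\mathcal{T}$ is the tautological subbundle. Moreover, for a line $L\subset Y$,
\begin{equation}\label{eq:smooth}
F\text{ is smooth of dimension $2$ at $L$}\quad\Longleftrightarrow\quad Y\text{ is smooth along }L.
\end{equation}
Indeed, $T_LF$ is the kernel of the map $H^0(\cO_L(1))^{3}\to H^0(\cO_L(3))$ given by the partial derivatives of the cubic normal to $L$, and this map is onto exactly when they have no common zero on $L$.

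We claim that $S$ is smooth along the $27$ lines. Suppose that $s\in L_x$ is a singular point, with $x\in Z(\xi)$. Each triangle gives a plane section of $S$, which is singular at $s$ if it contains $s$. So if one line of a triangle passes through $s$, a second one does. The five triangles containing $x$ thus give five more lines through $s$. Let $L_y$ be one of them. The four triangles that contain $y$ but not $x$ give four further lines through $s$. These are new, since in those triangles only $y$ is incident to $x$. So at least ten lines of $S$ pass through $s$.

In affine coordinates centered at $s$, write the equation of $S$ as $f_2+f_3$ with $f_i$ homogeneous of degree $i$. The lines through $s$ are the common zeros of $f_2$ and $f_3$ in $\bbP^2$. If $f_2\neq0$, the two forms are coprime because $S$ is integral, and there are at most six such lines. So $f_2=0$ and $S$ is a cone. All its lines then pass through $s$, contrary to \eqref{eq:doublesix}. This proves the claim.

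It follows that $Y$ is smooth along the $27$ lines, so $F$ is smooth at the generic point of $\tau(X)$ by \eqref{eq:smooth}. Three of the lines make up a plane section of $Y$, so the singular locus of $Y$ misses a plane and has dimension at most one. Furthermore $Y$ is not a cone. Otherwise it would have a vertex outside the general hyperplane $H$, and projecting the lines $L_w$ from there would put the $27$ lines into one irreducible family of lines on $S$. But a line in the smooth locus of $S$ has normal bundle $\cO(-1)$ and cannot move. Hence the lines through any point of $Y$ form a family of dimension at most one, and those meeting the singular locus form a family of dimension at most two. Together with \eqref{eq:smooth} this gives $\dim F=2$.\qed

\subsection{Adjunction: Proof of theorem~\ref{thm:E6}}\label{sec:end}
Assume (1). We only use that $g=5$ and the three propositions in section~\ref{sec:outline}. Having the expected dimension, $F$ is a local complete intersection with dualizing sheaf $\omega_F=\cO_F(-5+6)=\cO_F(1)$. Thus $\omega_X\simeq\tau^*\omega_F$. Duality for the finite morphism $\tau$ \cite[ch.~III, ex.~7.2]{Har} says $\tau_*\omega_X\simeq\mathcal{H}om(\tau_*\cO_X,\omega_F)$, so the projection formula gives
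\[ \tau_*\cO_X\;\simeq\;\mathcal{H}om(\tau_*\cO_X,\cO_F). \]
Let $t\colon\tau_*\cO_X\to\cO_F$ correspond to the section $1$. The composite
\[ \tau_*\cO_X\;\stackrel{t}{\longrightarrow}\;\cO_F\;\longrightarrow\;\tau_*\cO_X \]
sends $1$ to a constant $\lambda$. By propositions~\ref{prop:gauss} and~\ref{prop:fano}, the map $\tau$ is an isomorphism over a nonempty open subset of $F$. There the composite is nonzero and equals multiplication by $\lambda$. So $\lambda\ne0$, and as $X$ is integral, the composite is multiplication by $\lambda$ everywhere.

Therefore $\cO_F\to\tau_*\cO_X$ is a split surjection. This means that $\tau$ is a flat closed immersion, so it identifies $X$ with a connected component of $F$. By \eqref{eq:smooth} the cubic $Y$ is smooth along every line $L_w$, hence smooth. The Fano surface of a smooth cubic threefold is connected of irregularity $5$ \cite{CG}, so $X\simeq F$ and $\dim\Alb(X)=5$. By nondegeneracy $X$ generates $A$. Thus $\Alb(X)\to A$ is an isogeny, which proves~(2).

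Conversely, assume (2). The Gauss map of $X$ is injective by the tangent bundle theorem \cite[th.~12.37]{CG}, so $X$ is nondivisible. Inside its Albanese variety the Fano surface has group $E_6$ by \cite[th.~2]{Kra16}, and pushing forward along an isogeny leaves the identity component of the Tannaka group unchanged \cite[cor.~1.6(a)]{Kra22}.\qed

\section{Why the group \texorpdfstring{$E_7$}{E7} does not occur}\label{sec:E7}

This section depends only on section~2.

\begin{proof}[Proof of theorem~\ref{thm:E7}]
Suppose $G_X^\ast\simeq E_7$, and assume first that $X$ is nondivisible. Then $\Pi=-\Pi$ consists of the $56$ minuscule weights. If the roots have square $2$, all scalar products in $\Pi$ are $\pm1/2$ or $\pm3/2$. Pick $(x,y,\xi)\in M$, and let $y'\in Z(\xi)$ be the zero of weight $-\mu_y$. Then $Q_{y'}=-Q_y$, so $T_{y'}=T_y$ and $(x,y',\xi)\in M$. Since the scalar product is constant on $M$,
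\[ \langle x,y\rangle\;=\;\langle x,y'\rangle\;=\;-\langle x,y\rangle, \]
which is impossible.

In general the stabilizer $K$ of $X$ is finite by nondegeneracy, and $X'=X/K$ is smooth, nondegenerate and nondivisible in $A/K$. The perverse sheaf $\delta_{X'}$ is a direct summand of the pushforward of $\delta_X$, so $G_{X'}^\ast$ is a quotient of $G_X^\ast$ by \cite[cor.~1.6(a)]{Kra22}. It is nontrivial, as it has at least two weights by lemma~\ref{lem:M} and proposition~\ref{prop:weights}. Hence $G_{X'}^\ast\simeq E_7$, and we are in the previous case.
\end{proof}

\appendix

\section{The numerical criterion}\label{sec:appendix}

The same ideas give the numerical criterion in \cite[th.~B]{KLM}, without the hypothesis made there on the sum map $X^3\to A$. This is not used in the main text. The bound for $\deg Y$ below follows \cite{KLM}.

\begin{theorem}
Let $g\ge5$, and let $X\subset A$ be a smooth nondivisible nondegenerate surface with $\chi(\cO_X)=6$ and $c_2(X)=27$. If the difference map $X\times X\to D:=X-X$ has degree $m\ge6$, then condition \textup{(2)} of theorem~\ref{thm:E6} holds.
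\end{theorem}

\begin{proof}
Forms in $U$ have $27$ zeros, and $K_X^2=45$ by Noether's formula. Define $Y\subset\bbP(\fa)$, $F$ and $\tau$ as before. By section~\ref{sec:end} it suffices to show that $g=5$ and that the three propositions in section~\ref{sec:outline} hold.

\smallskip
\emph{The Gauss map.} Take a general point $(a_1,b_1,\xi)\in M$ and five more preimages $(a_i,b_i)$ of $a_1-b_1$ under the difference map. Each $T_{a_i}\oplus T_{b_i}$ is the tangent space to $D$ at that point, so $a_i,b_i\in Z(\xi)$. The same holds at nearby points of $M$. Hence $Q_{a_i}-Q_{b_i}$ is independent of $i$, and lemma~\ref{lem:projectors} applies. If two of the twelve lines agreed for general $\xi$, so would their projectors, and some $a_i-a_j$ with $i\ne j$ or some $a_i+b_j$ would be constant in $\xi$. In the first case $X$ would be divisible. In the second, an involution $x\mapsto a-x$ would preserve $X$ and act freely on the $27$ zeros of a general form, which is absurd. So the twelve lines are distinct, and the rest of section~\ref{sec:gauss} proves proposition~\ref{prop:gauss}.

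\smallskip
\emph{The degree.} The scheme-theoretic fiber of the difference map over $0$ is the diagonal. Hence $Y$ is the support of the projectivized tangent cone of $D$ at $0$, and
\[ m\cdot\mult_0D\;=\;K_X^2-c_2(X)\;=\;18 \]
by \cite[prop.~4.2]{Ful}. So $Y$ is a threefold of degree at most $3$, and it spans $\bbP(\fa)$ because $X$ generates $A$. The map $\bbP(T_X)\to Y$ has degree $18/\deg Y$, so at least six distinct lines $L_w$ pass through a general point $v\in Y$.

\smallskip
\emph{Planes.} All lines of $Y$ through $v$ lie on the quadric cone defined by a nonzero member of the second fundamental form. So at most two planes of $Y$ contain $v$, and an irreducible family of planes covering $Y$ has dimension one. If the general $L_w$ lay in a plane of $Y$, then $X$ would be covered by curves along which $L_w$ stays in a fixed plane, contrary to lemma~\ref{lem:curves}. Thus none of our six lines lies in a plane of $Y$. Now suppose a plane $P\subset Y$ contains $v$. Then the cone is a union of two planes $P\cup P'$, and the six lines lie in $P'$. Since $\deg Y\le3$, this forces $P'\subset Y$, a contradiction. So $Y$ is not covered by planes.

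\smallskip
\emph{Conclusion.} By the classification of varieties of minimal degree \cite{EH}, it follows that $g=5$ and $Y$ is a cubic or a smooth quadric. For a smooth quadric $F\simeq\bbP^3$ with Pl\"ucker bundle $\cO_{\bbP^3}(2)$, which is incompatible with $K_X^2=45$. So $Y$ is a cubic. By a theorem of B.~Segre (see \cite{Rog}), a threefold containing a three-dimensional family of lines is a quadric or is covered by planes. Hence $\dim F=2$. Then $F$ has Pl\"ucker degree $45$ \cite{AK}, as does $\tau(X)$, so $F$ is reduced at the generic point of $\tau(X)$.
\end{proof}

\end{document}
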